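# Magnetic Thomas–Fermi theory and Jain plateaux for a high density limit of extended anyons

Claude

*Autonomous unpublished manuscript*

**Abstract:** Average-field theory treats anyons as fermions in the Landau levels of their own magnetic field. We derive the ground state energy and densities of $N$ trapped extended anyons at an arbitrary fixed statistics parameter, as soon as the flux tubes are much wider than the distance between particles. Without external field, the magnetic Thomas–Fermi functional of Levitt, Lundholm and Rougerie is the correct limit if and only if the flux profile has a non-negative Fourier transform or the statistics parameter is the inverse of an integer. In an external field, the limit density has plateaux at the Jain filling factors.

## 1 Context and result

### 1.1 Model

Anyons in the plane can be represented as fermions that each carry a magnetic flux $2\pi\alpha$. Average-field theory replaces these fluxes by a magnetic field proportional to the density. The particles then fill $\lfloor 1/\alpha\rfloor$ Landau levels of their own field and a fraction of the next one. This picture underlies the theory of anyon superconductivity [FHL, CWWH] and, with an external field added, the composite fermion theory of the fractional quantum Hall effect [Ja, LF]. It is expected to be accurate for *extended* anyons, whose flux is spread over a radius $R$ containing many particles [Tr]. Levitt, Lundholm and Rougerie [LLR] turned it into an explicit magnetic Thomas–Fermi functional, using semi-classical heuristics and numerics for a Hartree model.

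To our knowledge, all derivations of average-field theory from the many-body Hamiltonian let the statistics approach that of bosons or fermions as $N\to\infty$. For the almost bosonic limit see [LR, Gi], and [GP] for recent work on the dynamics. The closest result is the almost fermionic limit of Girardot and Rougerie [GR1]. In our units it has $\alpha$ of order $N^{-1/2}$ and $R=N^{-\eta}$ with $\eta<1/4$. The number of filled levels then diverges and the limit energy is the ordinary Thomas–Fermi one. At fixed $\alpha$, lower bounds with non-sharp constants are known [LL, GR2]. We determine the leading order at fixed $\alpha$, for all $N^{-1/2}\ll R\ll1$.

The method comes from Périce's study [Pe] of fermions filling finitely many Landau levels of an external field, which builds on [LSY, FLS]. There, localised Landau level projectors turn the state into a Husimi function of the level index and the position. The Pauli principle bounds this function, the levels fill in order, and a de Finetti measure describes the limit.

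For anyons the field is an operator, so no fixed family of projectors is available. We freeze the particles outside a small square, as in the proofs of exclusion bounds [LL, GR2]. We then take the Husimi function of the particles inside, relative to the Landau levels created by the frozen ones.

**Notation 1.1 (Model).** Write $x^\perp=(-x_2,x_1)$. A *profile* is a bounded function $\chi\ge0$ on $\mathbb R^2$ that is radial, non-increasing in $|x|$ and of integral $1$. We also view it as a function of $|x|$. Set

$$\chi_R=R^{-2}\chi(\cdot/R),\qquad K_R(x)=\frac{x^\perp}{|x|^2}\int_{|z|\le|x|}\chi_R(z)\,dz,\qquad \hat\chi(k)=\int\chi(x)e^{-ik\cdot x}dx .$$

The field $K_R$ is odd, bounded and Lipschitz, and $\operatorname{curl}K_R=2\pi\chi_R$. Let $\alpha>0$, $b\in\mathbb R$, and let $V\ge0$ be continuous and tend to $+\infty$ at infinity. Define

$$D_j=-i\nabla_j+\pi Nb\,x_j^\perp+\alpha\sum_{k\ne j}K_R(x_j-x_k),\qquad H_N=\sum_{j=1}^N\big(D_j^2+NV(x_j)\big).\tag{1.1}$$

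We close the quadratic form of $H_N$ on smooth, compactly supported, antisymmetric functions. Its infimum on normalised functions is $E_N$.

Complex conjugation changes $(\alpha,b)$ into $(-\alpha,-b)$, so the sign of $\alpha$ is no restriction.

**Notation 1.2 (Scaling).** The data $\alpha,b,\chi,V$ are fixed, and $R=R_N$ satisfies

$$N^{-1/2}\ll R\ll1.\tag{1.2}$$

Constants $C$ depend only on these data and on a bound for the energy divided by $N^2$. We write $B_M$ for the centred disc of radius $M$.

### 1.2 Semi-classical limit model

**Notation 1.3 (Semi-classical functional).** Let $\{\cdot\}$ be the fractional part. For $s\ge0$ and $\beta\neq0$ set

$$J(\beta,s)=s^2+\beta^2\{s/\beta\}\big(1-\{s/\beta\}\big),\qquad J(0,s)=s^2.\tag{1.3}$$

For integrable $\rho\ge0$, set

$$\mathcal E_R[\rho]=\int_{\mathbb R^2}\Big(2\pi J(b+\alpha\chi_R*\rho,\rho)+V\rho\Big).$$

The quantity $2\pi J(\beta,s)$ is the energy per unit area of free fermions of density $s$ in the field $2\pi\beta$. Replacing $\chi_R*\rho$ by $\rho$ leads to the local energy $f(s)=J(b+\alpha s,s)$. For $b=0$ this is the functional of [LLR]:

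$$f(s)=c(\alpha)s^2,\qquad c(\alpha)=1+\alpha^2\{1/\alpha\}\big(1-\{1/\alpha\}\big).$$

The replacement ignores oscillations of $\rho$ on the scale $R$. We account for them through a cell problem, as in the van der Waals limit of classical systems [LP, GaP].

**Notation 1.4 (Limit model).** Let $\langle\cdot\rangle$ denote the mean of a periodic function, and set

$$f_\chi(s)=\inf_u\big\langle J(b+\alpha\chi*u,u)\big\rangle.\tag{1.4}$$

The infimum is over bounded $u\ge0$ with $\langle u\rangle=s$ that are $L\mathbb Z^2$-periodic for some $L>0$. Let $F$ and $F_\chi$ be the convex envelopes of $f$ and $f_\chi$ on $[0,\infty)$. Define

$$\mathcal E_\chi[\rho]=\int\big(2\pi F_\chi(\rho)+V\rho\big),\qquad E_\chi=\inf\Big\{\mathcal E_\chi[\rho]:\rho\ge0,\ \int\rho=1\Big\}.$$

The set of minimizers is $\mathcal M$.

Jensen's inequality and the choice $u\equiv s$ give $s^2\le F_\chi(s)\le F(s)$.

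**Property 1.5 (Minimizers).** *The set $\mathcal M$ is not empty. There is $\Lambda>0$ such that a probability density $\rho$ lies in $\mathcal M$ if and only if, for almost every $x$, $\rho(x)$ minimizes $s\mapsto2\pi F_\chi(s)+(V(x)-\Lambda)s$. Minimizers satisfy $\rho\le(\Lambda-V)_+/2\pi$, and every integrable $\sigma\geq0$ satisfies*

$$\mathcal E_\chi[\sigma]\ge E_\chi-\Lambda\Big(1-\int\sigma\Big).\tag{1.5}$$

*The minimizer is unique if $F_\chi$ is strictly convex or if all level sets of $V$ have measure zero.*

### 1.3 Main results

**Theorem 1.6 (Mean field limit at fixed statistics).** *For every profile, under (1.2),*

$$\lim_{N\to\infty}\frac{E_N}{N^2}=E_\chi .$$

We write $\rho^{(k)}_\Psi$ for the $k$-th marginal of $|\Psi|^2$.

**Theorem 1.7 (Convergence of densities).** *Let $\Psi_N$ be normalised, with energy $E_N+o(N^2)$. Along a subsequence, there is a probability measure $P$ on $\mathcal M$ such that for every $k$, weakly as measures,*

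$$\rho^{(k)}_{\Psi_N}\to\int_{\mathcal M}\rho^{\otimes k}\,dP(\rho).$$

The next result decides when the local approximation is correct.

**Theorem 1.8 (Validity of magnetic Thomas–Fermi theory).**

*a) If $\hat\chi\ge0$, then $F_\chi=F$ for all $\alpha$ and $b$.*

*b) If $b=0$, then $F_\chi(s)=c_\chi(\alpha)s^2$ with $1\le c_\chi(\alpha)\le c(\alpha)$. Moreover $c_\chi(\alpha)=c(\alpha)$ if and only if $1/\alpha\in\mathbb N$ or $\hat\chi\ge0$.*

Thus the functional of [LLR] is exact for a Gaussian profile, or for the self-convolution of a disc. The profile most used in the mathematical literature is the uniform disc, whose Fourier transform changes sign. For it, the true energy is strictly lower unless $1/\alpha$ is an integer.

In an external field, the total field $b+\alpha s$ has integer filling $p$ at the density

$$s_p=\frac{pb}{1-p\alpha},\qquad p\in\mathbb Z,\quad p\alpha\neq1 .$$

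**Theorem 1.9 (Jain plateaux).** *Let $b\ne0$.*

*a) For every profile and every $p$ with $s_p>0$, each $\rho\in\mathcal M$ equals $s_p$ almost everywhere on the set*

$$\big\{|\Lambda-V-4\pi s_p|<2\pi\delta_p\big\},\qquad \delta_p=\frac{|b|}{(1+|p|\alpha)(1+(|p|+1)\alpha)} .$$

*b) Assume that $\hat\chi\ge0$, $\alpha\ge2$, $b<0$, and that the level sets of $V$ have measure zero. Then, almost everywhere on $\{\rho\le|b|/(\alpha-1)\}$, the unique minimizer satisfies*

$$\frac{\rho}{|b|}\in\Big\{\frac{n}{n\alpha\pm1}:n=0,1,2,\dots\Big\}.$$

The ratio $\rho/|b|$ is the filling factor of the external field. For $\alpha=2$, part b) says that below filling $1$ the density is a staircase. Its steps lie in Jain's sequences $\frac13,\frac25,\frac37,\dots$ and $\frac23,\frac35,\frac47,\dots$

These results concern the leading order for the Hamiltonian (1.1). We prove no spectral gap, and nothing about point fluxes, the unsmeared Hartree model of [LLR], or electrons with Coulomb interactions.

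### 1.4 Scaling

The distance between particles and the magnetic length are both of order $N^{-1/2}$, while the trap has size $1$. Condition (1.2) places $R$ between these scales. The number $NR^2$ of particles in a flux tube may diverge arbitrarily slowly.

The lower bound in (1.2) cannot be relaxed to $R\ge cN^{-1/2}$ for all $\alpha$. Take $b=0$, $R=\frac18N^{-1/2}$, and $\chi$ supported in the unit disc with $\hat\chi\ge0$. Place in $[0,1]^2$ a family of $N$ squares of side $\frac14N^{-1/2}$, at mutual distance at least $\frac14N^{-1/2}$. Put one particle in the Dirichlet ground state of each square.

The differences between points of two squares form a convex set on which $K_R$ is a gradient. A phase therefore removes all the fluxes, and $E_N/N^2\le32\pi^2+\max_{[0,1]^2}V$ for every $\alpha$. On the other hand $c(\alpha)=\alpha$ for $\alpha\geq1$, so $E_\chi\to\infty$ as $\alpha\to\infty$.

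### 1.5 Organisation of the paper

Sections 2 and 3 collect one-body facts on Landau levels and their localised projectors. Section 4 bounds the concentration of particles by the kinetic energy. Section 5 passes from a quantum state to a random classical density. Theorems 1.6 and 1.7 are proved in Section 6, and Theorems 1.8 and 1.9 in Section 7. The Appendix contains two routine proofs.

## 2 Quantization

### 2.1 Filling of Landau levels

Let $P_\beta=-i\nabla+\pi\beta x^\perp$. For $\beta\ne0$, the Landau decomposition on $L^2(\mathbb R^2)$ reads

$$P_\beta^2=\sum_{n\ge0}2\pi|\beta|(2n+1)\Pi_n^\beta,\qquad \Pi^\beta_n(x,x)=|\beta|.\tag{2.1}$$

Write $s=(q+r)|\beta|$ with $q$ an integer and $0\le r<1$. Filling the levels in increasing order gives

$$\min\Big\{\sum_n(2n+1)|\beta|m_n:\ 0\le m_n\le|\beta|,\ \sum_nm_n=s\Big\}=\beta^2(q^2+2qr+r)=J(\beta,s).\tag{2.2}$$

**Property 2.1 (Kinetic energy density).** *The function $J$ is continuous, homogeneous of degree $2$ and convex in $s$, with $J(\beta,0)=0$. It satisfies*

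$$|\beta|\le\partial_sJ\le2s+|\beta|,\qquad |J(\beta,s)-J(\beta',s)|\le s|\beta-\beta'|.\tag{2.3}$$

*For $p\in\mathbb Z$ and $0\le\theta\le1$,*

$$J(\beta,s)\ge s^2-\theta(s-p\beta)(s-(p+1)\beta),\tag{2.4}$$

*with equality if $\theta=1$, $\beta\neq0$ and $p\le s/\beta\le p+1$.*

*Proof.* Continuity, homogeneity and evenness in $\beta$ are clear from (1.3). For $\beta>0$ and $0<r<1$, (2.2) gives

$$\partial_sJ=(2q+1)\beta,\qquad\partial_\beta J=((2q+1)r-q)\beta\in[-s,s].$$

This proves convexity and (2.3). The product $(s-p\beta)(s-(p+1)\beta)$ equals $s^2-J\le0$ when $p\le s/\beta\le p+1$, and is non-negative otherwise. This proves (2.4). ∎

### 2.2 Local gauge

On a length $\ell\ll R$, a flux tube looks like a constant field up to a gradient. Its oscillation is measured by

$$\omega(x)=\chi_R\big((|x|-2\ell)_+\big)-\chi_R(|x|+2\ell),$$

which bounds $|\chi_R(x+z)-\chi_R(x)|$ for $|z|\le2\ell$.

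**Lemma 2.2 (Local gauge).** *Let $2\ell\le R$. Then*

$$\int\omega+\ell^2\sum_{c\in\ell\mathbb Z^2}\omega(c)\le C\frac\ell R,\qquad \ell^2\sum_{c\in\ell\mathbb Z^2}\chi_R(c)\le C.\tag{2.5}$$

*For $c\in\mathbb R^2$, the function $\phi_c(z)=\int_0^1K_R(c+tz)\cdot z\,dt$ is locally Lipschitz and satisfies $\phi_{-c}(-z)=\phi_c(z)$. For almost every $|z|\le2\ell$,*

$$\big|K_R(c+z)-\nabla\phi_c(z)-\pi\chi_R(c)z^\perp\big|\le2\pi\ell\,\omega(c).\tag{2.6}$$

The proof is in the Appendix.

## 3 Projectors on Landau levels

**Notation 3.1 (Localised projectors).** For $0<\varepsilon<1/2$, fix $g\in C_c^\infty((-\frac12,\frac12)^2)$ with $0\le g\le1$ and $\int g^2=1-\varepsilon$. For $\lambda\ge1$ put

$$\ell=\lambda N^{-1/2},\qquad Q_y=y+\big[-\tfrac\ell2,\tfrac\ell2\big)^2,\qquad g_y=\ell^{-1}g\big((\cdot-y)/\ell\big).$$

The localised projectors are the operators $g_y\Pi_n^\beta g_y$, as in [LSY, Pe].

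We keep $\varepsilon$ and $\lambda$ fixed while $N\to\infty$. By (1.2), $\ell/R\to0$, and we always assume $2\ell\le R\le1$.

**Proposition 3.2 (Kinetic energy in a square).** *Let $\beta\in\mathbb R$.*

*a) If $0\le\gamma\le1$ is a trace class operator on $L^2(\mathbb R^2)$, then*

$$\operatorname{Tr}(P_\beta g_y\gamma g_yP_\beta)\ge2\pi J\big(\beta,\operatorname{Tr}(g_y\gamma g_y)\big).$$

*b) The sum of the $n$ lowest Dirichlet eigenvalues of $P_\beta^2$ on $Q_0$ is at most*

$$2\pi\ell^2J\Big(\beta,\frac{n}{(1-\varepsilon)\ell^2}\Big)+2n\ell^{-2}\|\nabla g\|_2^2 .$$

*Proof.* By continuity in $\beta$ we may assume $\beta\ne0$.

a) The Husimi function $m_n=\operatorname{Tr}(\gamma g_y\Pi_n^\beta g_y)$ satisfies $0\le m_n\le|\beta|\int g_y^2\le|\beta|$ and $\sum_n m_n=\operatorname{Tr}(g_y\gamma g_y)$. The left side equals $\sum_n2\pi|\beta|(2n+1)m_n$, so (2.2) applies.

b) Let $G=g(\cdot/\ell)$ and $s=n/\int G^2$, and let $(m_k)$ be optimal in (2.2). The operator

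$$\gamma=|\beta|^{-1}\sum_km_kG\Pi_k^\beta G$$

satisfies $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=n$. If $P_\beta^2u=eu$, integration by parts gives $\|P_\beta Gu\|^2=e\|Gu\|^2+\|u\nabla G\|^2$. With (2.1) this yields

$$\operatorname{Tr}(P_\beta\gamma P_\beta)=2\pi J(\beta,s)\int G^2+s\int|\nabla G|^2 .$$

The variational principle for sums of eigenvalues concludes the proof. ∎

## 4 A kinetic energy inequality

Given a normalised $\Psi$ in the form domain, we regard $X=(x_1,\dots,x_N)$ as a random configuration with law $|\Psi|^2$, and write $\mathbb E$ for the expectation. Set

$$\mu_X=\frac1N\sum_j\delta_{x_j},\qquad T=\frac1{N^2}\sum_j\|D_j\Psi\|^2,\qquad\bar\chi_R(x)=\chi_R\big((|x|-2R)_+\big).$$

**Proposition 4.1 (No concentration at the scale of the tubes).** *If $NR^2\ge1$, then*

$$\mathbb E\iint\bar\chi_R(x-x')\,d\mu_X(x)\,d\mu_X(x')\le C(1+T).$$

*Proof.* As in [LL], we use the inequality $\|(-i\nabla+A)u\|^2\ge\int(\operatorname{curl}A)|u|^2$ in each variable. It gives

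$$T\ge2\pi b+2\pi\alpha\,\mathbb E\iint\chi_R(x-x')\,d\mu_X\,d\mu_X-\frac{2\pi\alpha\chi(0)}{NR^2}.$$

Choose $c>0$ with $\chi\ge c$ on $B_{2c}$, and tile the plane with squares $S$ of side $cR$. Then

$$\iint\chi_R(x-x')\,d\mu_Xd\mu_X\ge cR^{-2}\sum_S\mu_X(S)^2.$$

Since $\chi$ is radially non-increasing and integrable, $\sum_{S'}\sup_{S-S'}\bar\chi_R\le CR^{-2}$. The inequality $2\mu_X(S)\mu_X(S')\le\mu_X(S)^2+\mu_X(S')^2$ now bounds $\iint\bar\chi_R\,d\mu_Xd\mu_X$ by $CR^{-2}\sum_S\mu_X(S)^2$. ∎

## 5 Semi-classical limit

### 5.1 Conditional Husimi functions

**Notation 5.1 (Conditioning).** For $y\in\mathbb R^2$, let $I=\{j:x_j\in Q_y\}$. Freeze the positions $x_k$ with $k\notin I$, restrict $\Psi$ to $Q_y^I$ in the other variables, and normalise. Almost surely this defines an antisymmetric function $\psi$ of $|I|$ variables. Set

$$\rho(y)=\frac{|I|}{N\ell^2},\qquad\tilde\rho(y)=\frac1N\sum_{j\in I}\|g_y(x_j)\psi\|^2,\qquad t(y)=\frac1{N^2}\sum_{j\in I}\|D_jg_y(x_j)\psi\|^2,$$

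$$\beta(y)=b+\frac\alpha N\sum_{k\notin I}\chi_R(y-x_k),\qquad w(y)=\frac1N\sum_{k\notin I}\omega(y-x_k)+\frac{|I|}{NR^2}.$$

These are random functions of $y$. At a given $y$, they depend on $X$ only through $I$ and the frozen positions. The frozen particles and the external field create the field $2\pi N\beta(y)$ at $y$. The function $w$ controls the error made by treating it as the only field in $Q_y$.

**Property 5.2 (Conditional densities).**

*a) We have $0\le\tilde\rho\le\rho$, $\int\rho=1$ and $\mathbb E\int\tilde\rho=1-\varepsilon$. Moreover $\mathbb E\int t\le T+\lambda^{-2}\|\nabla g\|_2^2$.*

*b) We have $\int w\le C\ell/R$, $\ |\beta-b-\alpha\chi_R*\rho|\le Cw$ and $\mathbb E\int\rho w\le C(1+T)$.*

*c) Almost everywhere,*

$$\sqrt{2\pi J(\beta,\tilde\rho)}\le\sqrt t+C\lambda w\sqrt{\tilde\rho}.\tag{5.1}$$

*Proof.* a) The function $\rho$ is $\mu_X$ averaged over squares of side $\ell$, and $g_y^2\le\ell^{-2}\mathbb 1_{Q_y}$. Averaging over $I$ and the frozen positions gives

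$$\mathbb E\tilde\rho(y)=\frac1N\sum_j\|g_y(x_j)\Psi\|^2,\qquad\mathbb Et(y)=\frac1{N^2}\sum_j\|D_jg_y(x_j)\Psi\|^2 .$$

Integrate in $y$. Since $\int g\nabla g=0$,

$$\int\|D_jg_y(x_j)\Psi\|^2dy=(1-\varepsilon)\|D_j\Psi\|^2+\ell^{-2}\|\nabla g\|_2^2,$$

and the claims follow.

b) The first bound follows from (2.5). For the second, the contribution of a particle $k\notin I$ to $N\chi_R*\rho(y)$ differs from $\chi_R(y-x_k)$ by at most $\omega(y-x_k)$. The contribution of a particle in $I$ is at most $\chi(0)R^{-2}$.

Finally, $w(y)\le C\bar\chi_R*\mu_X(x_j)$ whenever $x_j\in Q_y$. Hence $\int\rho w\le C\iint\bar\chi_R\,d\mu_Xd\mu_X$, and Proposition 4.1 applies.

c) Apply (2.6) to each frozen particle, with $c=y-x_k$ and $z=x_j-y$. For the other particles use $|K_R(z)|\le\pi\chi(0)|z|/R^2$. We obtain a Lipschitz function $\phi$ on $Q_y$, depending only on $y$ and the frozen positions, such that on $Q_y^I$

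$$D_j=e^{-i\phi(x_j)}P_{N\beta(y)}e^{i\phi(x_j)}+e_j,\qquad|e_j|\le C\ell Nw(y).$$

Here $P_{N\beta(y)}$ acts on $x_j$, and $e_j$ is a multiplication operator.

The function $e^{i\sum_{j\in I}\phi(x_j)}\psi$ is antisymmetric. Its one-body density matrix $\gamma$, normalised to trace $|I|$, therefore satisfies $0\le\gamma\le1$. Also $\operatorname{Tr}(g_y\gamma g_y)=N\tilde\rho(y)$. Proposition 3.2 a), which is the Pauli bound for the conditional Husimi function, gives

$$\sum_{j\in I}\big\|P_{N\beta(y)}e^{i\phi(x_j)}g_y(x_j)\psi\big\|^2\ge2\pi N^2J\big(\beta(y),\tilde\rho(y)\big).$$

By the triangle inequality, the square root of the left side is at most $N\sqrt t+C\ell Nw\sqrt{N\tilde\rho}$. This is (5.1). ∎

### 5.2 Semi-classical energy

On finite measures we use the bounded Lipschitz distance

$$d(\mu,\mu')=\sup\Big\{\int\varphi\,d(\mu-\mu'):|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$

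**Proposition 5.3 (Semi-classical approximation).** *Let $\Psi_N$ be normalised, with $\langle\Psi_N,H_N\Psi_N\rangle\le CN^2$, and let $\eta>0$. There is $M$ such that, for large $N$, some random function $\sigma$ satisfies $0\le\sigma\le M\mathbb 1_{B_M}$, $\int\sigma\le1$ and*

$$\mathbb E\,d(\sigma,\mu_X)\le\eta,\qquad\mathbb E\,\mathcal E_R[\sigma]\le N^{-2}\langle\Psi_N,H_N\Psi_N\rangle+\eta .$$

*Proof.* Take parameters $M,W\ge1$, assume $\lambda\ge\|\nabla g\|_2$, and set

$$\varrho=\tilde\rho\,\mathbb 1_{\{w\le W\}},\qquad\sigma=\min(\varrho,M)\mathbb 1_{B_M},\qquad\beta_\rho=b+\alpha\chi_R*\rho .$$

Below, $o(1)$ refers to $N\to\infty$ at fixed $M,W,\varepsilon,\lambda$.

*Step 1: the energy of $\varrho$.* Let $A^2=2\pi\,\mathbb E\int J(\beta,\varrho)$. This number is finite, because $\beta$ and $\varrho$ are bounded at fixed $N$ and $\int\varrho\le1$. It is at least $\mathbb E\int\varrho^2$. For $k=1,2$, the Cauchy–Schwarz inequality and Property 5.2 b) give

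$$\mathbb E\int w^k\varrho\le\big(CW^{2k-1}\ell/R\big)^{1/2}A=o(1)A.$$

Minkowski's inequality applied to (5.1) on $\{w\le W\}$ yields $A\le(\mathbb E\int t)^{1/2}+o(1)A^{1/2}$. Thus $A^2\le\mathbb E\int t+o(1)$. In particular $\mathbb E\int\varrho^2\le C$ for large $N$, with $C$ independent of the parameters. By (2.3) and the case $k=1$,

$$2\pi\,\mathbb E\int J(\beta_\rho,\varrho)\le T+\lambda^{-2}\|\nabla g\|_2^2+o(1).\tag{5.2}$$

*Step 2: the discarded mass.* Property 5.2 gives

$$\mathbb E\int(\rho-\varrho)\le\varepsilon+\frac1W\,\mathbb E\int\rho w\le\varepsilon+\frac CW.\tag{5.3}$$

Since $(\varrho-M)_+\le\varrho^2/M$ and $\mathbb E\int V\,d\mu_X\le C$, we also have

$$\mathbb E\int(\varrho-\sigma)\le\frac CM+\frac{C}{\inf_{|x|\ge M-1}V}.\tag{5.4}$$

*Step 3: the field of the discarded mass.* By (2.3) and the evenness of $\chi_R$,

$$\int J(b+\alpha\chi_R*\sigma,\sigma)\le\int J(\beta_\rho,\sigma)+\alpha\int(\rho-\sigma)\,\chi_R*\sigma .$$

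We use three pointwise bounds:

$$J(\beta_\rho,\sigma)\le J(\beta_\rho,\varrho)-|\beta_\rho|(\varrho-\sigma),\qquad\chi_R*\sigma\le M,\qquad\alpha\chi_R*\sigma\le|\beta_\rho|+|b|.$$

Split $\rho-\sigma=(\rho-\varrho)+(\varrho-\sigma)$. Applying the second bound to the first piece and the third bound to the second piece, we get

$$\int J(b+\alpha\chi_R*\sigma,\sigma)\le\int J(\beta_\rho,\varrho)+\alpha M\int(\rho-\varrho)+|b|\int(\varrho-\sigma).\tag{5.5}$$

*Step 4: choice of parameters.* Uniform continuity of $V$ on $B_{M+1}$ gives $\int V\sigma\le\int V\,d\mu_X+o(1)$. Also $d(\sigma,\mu_X)\le\int(\rho-\sigma)+\ell$.

First choose $M$ to make (5.4) small. Then choose $W$ and $\varepsilon$ to make $M$ times (5.3) small. Finally take $\lambda$, and then $N$, large. The claim follows from (5.2) and (5.5). ∎

## 6 Mean field limit

### 6.1 Energy upper bound

**Proposition 6.1 (Trial state).** *Fix $M$. Uniformly over probability densities $\rho\le M\mathbb 1_{B_M}$,*

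$$E_N/N^2\le\mathcal E_R[\rho]+o(1).$$

*Proof.* Constants $C_M$ may depend on $M$. Tile the plane with squares $Q$ of side $\ell$ and centres $c_Q\in\ell\mathbb Z^2$. Round each number $N\int_Q\rho$ up or down to an integer $n_Q$, in such a way that $\sum_Q n_Q=N$. Set

$$s_Q=\frac{n_Q}{\lambda^2},\qquad\beta_Q=b+\frac\alpha N\sum_{Q'}n_{Q'}\chi_R(c_Q-c_{Q'}).$$

By (2.5), for $x\in Q$,

$$\Big|s_Q-\ell^{-2}\!\int_Q\rho\Big|\le\lambda^{-2},\qquad\big|\beta_Q-b-\alpha\chi_R*\rho(x)\big|\le C_M\big(\lambda^{-2}+\ell/R\big).\tag{6.1}$$

*Construction.* Assign $n_Q$ particles to each square. For particle $j$, let $Q(j)$ be its square, $c_j$ the centre of that square, and $\xi_j=x_j-c_j$.

Let $\psi_Q$ be the Slater determinant, in the variables $\xi_j$, of the $n_Q$ lowest Dirichlet eigenfunctions of $P_{N\beta_Q}^2$ on $Q_0$. This operator commutes with $\xi\mapsto-\xi$, so we may choose each eigenfunction even or odd. Put

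$$\Psi=e^{-i\Phi}\prod_Q\psi_Q,\qquad\Phi=\alpha\sum_{j<k}\phi_{c_j-c_k}(\xi_j-\xi_k)+\pi Nb\sum_jc_j^\perp\cdot\xi_j .$$

By Lemma 2.2, $\Phi$ is symmetric under permutations within each square, so $\Psi$ is antisymmetric under them. Any other permutation moves the support of $\Psi$ to an essentially disjoint set. The normalised antisymmetrisation of $\Psi$ therefore has the same energy as $\Psi$.

*Removal of the long range part.* Let $\Xi_Q$ be the sum of the $\xi_j$ over the particles in $Q$. By (2.6),

$$e^{i\Phi}D_je^{-i\Phi}=-i\nabla_j+\pi N\beta_{Q(j)}\xi_j^\perp-\pi\alpha\sum_{Q}\chi_R(c_j-c_Q)\,\Xi_Q^\perp+e_j,$$

where (2.5) gives

$$|e_j|\le C\ell\sum_Qn_Q\,\omega(c_j-c_Q)\le C_M\lambda^2/R .$$

Under $|\Psi|^2$ the variables $\Xi_Q$ are independent. They are centred by our choice of parities, and $|\Xi_Q|\le n_Q\ell\le C_M\lambda^2\ell$. Hence

$$\mathbb E\Big|\sum_Q\chi_R(c_j-c_Q)\Xi_Q\Big|^2\le C_M\lambda^4\ell^2\sum_Q\chi_R(c_j-c_Q)^2\le C_M\lambda^4/R^2 .$$

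*Energy.* The triangle inequality and Proposition 3.2 b) give

$$\sqrt T\le\Big(2\pi\sum_Q\ell^2J\Big(\beta_Q,\frac{s_Q}{1-\varepsilon}\Big)+\frac{2\|\nabla g\|_2^2}{\lambda^2}\Big)^{1/2}+\frac{C_M\lambda^2}{R\sqrt N}.$$

The last term tends to zero by (1.2). Only squares meeting $B_M$ contribute to the sum. By (6.1), (2.3) and Jensen's inequality in the second argument of $J$,

$$\sum_Q\ell^2J\Big(\beta_Q,\frac{s_Q}{1-\varepsilon}\Big)\le\int J(b+\alpha\chi_R*\rho,\rho)+C_M\big(\varepsilon+\lambda^{-2}+\ell/R\big).$$

Finally, $\mathbb E\int V\,d\mu_X\le\int V\rho+C_M\lambda^{-2}+o(1)$. Let $N\to\infty$, then $\lambda\to\infty$, then $\varepsilon\to0$. ∎

**Proposition 6.2 (Upper bound).** *We have $\limsup E_N/N^2\le E_\chi$.*

*Proof.* Let $\eta>0$ and $\rho\in\mathcal M$. Average $\rho$ over the squares of a fine grid. This does not increase $\int F_\chi(\rho)$, and changes $\int V\rho$ as little as we wish.

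By the definition of the convex envelope, we can then split each square into two rectangles and replace the average by two values, preserving the mass. We obtain finitely many rectangles $S_i$ and admissible periodic functions $u_i$ such that $\sum_i|S_i|\langle u_i\rangle=1$ and

$$\sum_i\Big(2\pi|S_i|\big\langle J(b+\alpha\chi*u_i,u_i)\big\rangle+\langle u_i\rangle\int_{S_i}V\Big)\le E_\chi+\eta.\tag{6.2}$$

Let $\rho_R=\sum_i\mathbb 1_{S_i}u_i(\cdot/R)$. These functions are uniformly bounded and have a fixed compact support. On $S_i$,

$$\big|\chi_R*\rho_R-(\chi*u_i)(\cdot/R)\big|\le\big(\max_k\|u_k\|_\infty\big)\,\chi_R*\mathbb 1_{S_i^c},$$

and the right side tends to zero in $L^1(S_i)$. By (2.3) and periodic averaging, $\mathcal E_R[\rho_R]$ converges to the left side of (6.2), and $\int\rho_R\to1$. Normalising $\rho_R$ changes its energy by $o(1)$, again by (2.3). Apply Proposition 6.1 and let $\eta\to0$. ∎

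### 6.2 Energy lower bound

**Proposition 6.3 (Lower bound).** *Let $\Psi_N$ be normalised, with energy at most $CN^2$. There are random functions $\sigma_N\ge0$ with $\int\sigma_N\le1$ such that*

$$\mathbb E\,d(\sigma_N,\mu_X)\to0,\qquad\mathbb E\,\mathcal E_\chi[\sigma_N]\le N^{-2}\langle\Psi_N,H_N\Psi_N\rangle+o(1).$$

*Proof.* Fix $\eta>0$ and take $M$ and $\sigma$ from Proposition 5.3. Tile the plane with squares $S$ of a fixed side $a\le\eta$, and let $\bar\sigma$ be the average of $\sigma$ on each square. Then $d(\bar\sigma,\sigma)\le2\eta$. For $a$ small enough, depending only on $M$ and $\eta$, we have $\int V\bar\sigma\le\int V\sigma+\eta$.

Let $u_S$ be the periodic extension of $\sigma|_S$. The function $u_S(R\,\cdot)$ is admissible in (1.4). On $S$ we have $|\chi_R*u_S-\chi_R*\sigma|\le M\chi_R*\mathbb 1_{S^c}$. Therefore (2.3) gives

$$\int_SJ(b+\alpha\chi_R*\sigma,\sigma)\ge\int_SF_\chi(\bar\sigma)-\alpha M^2\int_S\chi_R*\mathbb 1_{S^c}.$$

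The last integral tends to zero with $R$, and only finitely many squares meet $B_M$. For large $N$ it follows that $\mathcal E_\chi[\bar\sigma]\le\mathcal E_R[\sigma]+2\eta$ in every configuration. Take $\sigma_N=\bar\sigma$, with $\eta=\eta_N$ tending to zero slowly enough. ∎

### 6.3 Conclusion

*Proof of Theorem 1.6.* Let $\Psi_N$ have energy $E_N+o(N^2)$. By Proposition 6.2, we may apply Proposition 6.3. Since $1-\int\sigma_N\le d(\sigma_N,\mu_X)$, inequality (1.5) gives $\liminf E_N/N^2\ge E_\chi$. The opposite inequality is Proposition 6.2. ∎

*Proof of Theorem 1.7.* The random variable

$$\mathcal E_\chi[\sigma_N]-E_\chi+\Lambda\Big(1-\int\sigma_N\Big)$$

is non-negative by (1.5), and its expectation tends to zero. Hence $\mathcal E_\chi[\sigma_N]\to E_\chi$ and $\int\sigma_N\to1$ in probability.

Any deterministic sequence with these two properties is tight and bounded in $L^2$, because $V\to\infty$ and $F_\chi(s)\ge s^2$. By convexity, $\mathcal E_\chi$ is weakly lower semicontinuous, so the weak limit points of such a sequence lie in $\mathcal M$. This shows that $\mathcal M$ is compact for $d$, and that $d(\mu_X,\mathcal M)\to0$ in probability.

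Along a subsequence, the law of $\mu_X$ therefore converges to a probability measure $P$ on $\mathcal M$. Since $|\Psi_N|^2$ is symmetric, the Diaconis–Freedman form of de Finetti's theorem [DF] gives

$$\big\|\rho^{(k)}_{\Psi_N}-\mathbb E\,\mu_X^{\otimes k}\big\|_{TV}\le k(k-1)/N .$$

Passing to the limit proves the theorem. ∎

## 7 The limit model

### 7.1 Magnetic Thomas–Fermi theory

*Proof of Theorem 1.8.* a) For $p\in\mathbb Z$ let $a_p=(1-p\alpha)(1-(p+1)\alpha)$ and $\theta_p=1/\max(1,a_p)$. Define

$$f_p(s)=s^2-\theta_p\big((1-p\alpha)s-pb\big)\big((1-(p+1)\alpha)s-(p+1)b\big),$$

$$h_p(\tau)=1-\theta_p(1-p\alpha\tau)(1-(p+1)\alpha\tau).$$

Since $p(p+1)\ge0$, the function $h_p$ is concave. It is non-negative at $0$ and at $1$, hence on $[0,1]$. In particular $f_p''=2h_p(1)\ge0$.

Let $u$ be admissible in (1.4), with Fourier coefficients $u_k$. By (2.4), Parseval's identity and $0\le\hat\chi\le1$,

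$$\big\langle J(b+\alpha\chi*u,u)\big\rangle\ge f_p(s)+\sum_{k\ne0}h_p(\hat\chi(k))|u_k|^2\ge f_p(s).$$

The convex function $F_*(s)=\max(s^2,\sup_pf_p(s))$ thus satisfies $F_*\le F_\chi\le F$. It remains to show $F(s)\le F_*(s)$.

If $s=0$ or $b+\alpha s=0$, then $f(s)=s^2$ and we are done. Otherwise let $p=\lfloor s/(b+\alpha s)\rfloor$. If $a_p\le1$, the equality case of (2.4) gives $f(s)=f_p(s)$, and we are done again. If $a_p>1$, then

$$f_p(s)=s^2-(s-s_p)(s-s_{p+1})\tag{7.1}$$

is affine, and the choice of $p$ places $s$ between $s_p$ and $s_{p+1}$. Both endpoints are non-negative, since $s>0$ and $s_ps_{p+1}=p(p+1)b^2/a_p\ge0$. At both endpoints the filling is an integer, so $f$ and $f_p$ agree there. Hence $F(s)\le f_p(s)$.

b) For $b=0$, homogeneity gives $f_\chi(s)=c_\chi(\alpha)s^2$, which is convex, and $1\le c_\chi(\alpha)\le c(\alpha)$. If $1/\alpha\in\mathbb N$ then $c(\alpha)=1$. If $\hat\chi\ge0$, equality follows from a).

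Suppose now that $1/\alpha\notin\mathbb N$ and that $\tau=\hat\chi(k)<0$ for some $k$. As $\chi$ is radial, we may take $k$ along a coordinate axis. Let $u=1+\kappa\cos(k\cdot x)$, so that $\chi*u=1+\kappa\tau\cos(k\cdot x)$.

For small $\kappa>0$, the filling $u/(\alpha\chi*u)$ stays in $(q,q+1)$, where $q=\lfloor1/\alpha\rfloor$. The equality case of (2.4) gives

$$\big\langle J(\alpha\chi*u,u)\big\rangle=c(\alpha)+\frac{\kappa^2}2\big((2q+1)\alpha\tau-q(q+1)\alpha^2\tau^2\big)<c(\alpha).\qquad∎$$

### 7.2 Plateaux

*Proof of Theorem 1.9.* a) Let $u$ be admissible in (1.4), with mean $s$. Put

$$v=u-s_p,\qquad\beta=b+\alpha\chi*u=\frac b{1-p\alpha}+\alpha\chi*v,\qquad z=u-p\beta=v-p\alpha\chi*v .$$

By (1.3), $J(\beta,u)-u^2$ is non-negative. It is also at least $|\beta||z|-z^2$, with equality when $|z|\le|\beta|$. With $\theta=\delta_p/|b|\le1$ we get

$$J(\beta,u)\ge u^2+\theta\big(|\beta||z|-z^2\big).$$

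We have $\langle(\chi*v)^2\rangle\le\langle v^2\rangle$, $\langle z^2\rangle\le(1+|p|\alpha)^2\langle v^2\rangle$ and $\langle z\rangle=(1-p\alpha)(s-s_p)$. By the Cauchy–Schwarz inequality,

$$\big\langle|\beta||z|-z^2\big\rangle\ge|b||s-s_p|-\theta^{-1}\langle v^2\rangle .$$

Since $\langle u^2\rangle=s_p^2+2s_p(s-s_p)+\langle v^2\rangle$, we obtain

$$f_\chi(s)\ge s_p^2+2s_p(s-s_p)+\delta_p|s-s_p| .$$

The right side is convex, so it also bounds $F_\chi$ from below. Moreover $F_\chi(s_p)\le f(s_p)=s_p^2$. Hence $s_p$ is the only minimizer of $s\mapsto2\pi F_\chi(s)+(V(x)-\Lambda)s$ whenever $|\Lambda-V(x)-4\pi s_p|<2\pi\delta_p$. Property 1.5 concludes the proof.

b) Here $s_p=p|b|/(p\alpha-1)$, and $a_p>1$ for every $p\neq0$. The intervals $[s_{p+1},s_p]$ with $p\ne0$ cover $[0,|b|/(\alpha-1)]$, except for the point $|b|/\alpha$ where they accumulate from both sides.

By the proof of Theorem 1.8 a), $F_\chi$ equals the affine function (7.1) on $[s_{p+1},s_p]$. Its slope there is $s_p+s_{p+1}$. These slopes tend to $2|b|/\alpha$ as $p\to\pm\infty$, so $F_\chi$ is differentiable at $|b|/\alpha$.

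By Property 1.5, if $\rho(x)$ lies inside one of the intervals or equals $|b|/\alpha$, then $V(x)=\Lambda-2\pi F_\chi'(\rho(x))$. This confines $x$ to countably many level sets of $V$, which have measure zero. The remaining values in $[0,|b|/(\alpha-1)]$ are the $s_p$. ∎

## Appendix: technical proofs

*Proof of Property 1.5.* The function $F_\chi$ is convex and continuous, with $F_\chi(0)=0$ and $F_\chi(s)\ge s^2$. So the minimizers of $s\mapsto2\pi F_\chi(s)-\tau s$ form an interval $[h^-(\tau),h^+(\tau)]$ contained in $[0,\tau_+/2\pi]$.

The functions $h^\pm$ are non-decreasing and tend to infinity. The function $h^-$ is left-continuous, and $h^+$ is its right limit. Let $\Lambda$ be the largest number with $\int h^-(\Lambda-V)\le1$. Then $\int h^+(\Lambda-V)\ge1$, so $\Lambda>0$.

Some convex combination of $h^\pm(\Lambda-V)$ has mass $1$. It minimizes the integrand of $\mathcal E_\chi[\sigma]-\Lambda\int\sigma$ at every point. This gives existence, the characterisation of minimizers and (1.5). Finally $h^-=h^+$ outside a countable set, and everywhere if $F_\chi$ is strictly convex. This gives uniqueness in the two stated cases. ∎

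*Proof of Lemma 2.2.* For $0<\tau<\chi(0)$, the set $\{\chi>\tau\}$ is a disc of some radius $r_\tau$, and $\int\pi r_\tau^2\,d\tau=1$. The Cauchy–Schwarz inequality gives $\int r_\tau\,d\tau\le C$. With $\delta=2\ell/R\le1$, the layer cake formula yields

$$\int\omega=\pi\int_0^{\chi(0)}\big((r_\tau+\delta)^2-(r_\tau-\delta)_+^2\big)d\tau\le4\pi\int_0^{\chi(0)}(r_\tau\delta+\delta^2)\,d\tau\le C\delta .$$

On $Q_c$, the number $\omega(c)$ is bounded by the function defined like $\omega$ with $3\ell$ in place of $2\ell$. Also $\chi_R(c)\le\chi_R+\omega$ on $Q_c$. Integrating these bounds proves (2.5).

The symmetry of $\phi_c$ follows because $K_R$ is odd. Differentiation under the integral gives the Poincaré gauge identity

$$K_R(c+z)-\nabla\phi_c(z)=z^\perp\int_0^1t\,\operatorname{curl}K_R(c+tz)\,dt .$$

It holds for smooth fields, and for almost every $z$ by mollification of $K_R$. Since $\operatorname{curl}K_R=2\pi\chi_R$, it implies (2.6). ∎

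## Bibliography

[CWWH] Y.-H. Chen, F. Wilczek, E. Witten, B. I. Halperin, *On anyon superconductivity*, Int. J. Mod. Phys. B 3 (1989).

[DF] P. Diaconis, D. Freedman, *Finite exchangeable sequences*, Ann. Probab. 8 (1980).

[FHL] A. L. Fetter, C. B. Hanna, R. B. Laughlin, *Random-phase approximation in the fractional-statistics gas*, Phys. Rev. B 39 (1989).

[FLS] S. Fournais, M. Lewin, J. P. Solovej, *The semi-classical limit of large fermionic systems*, Calc. Var. PDE 57 (2018).

[GaP] D. J. Gates, O. Penrose, *The van der Waals limit for classical systems* I and III, Comm. Math. Phys. 15 (1969) and 17 (1970).

[Gi] T. Girardot, *Average field approximation for almost bosonic anyons in a magnetic field*, J. Math. Phys. 61 (2020).

[GP] *Gross–Pitaevskii dynamics for almost-bosonic anyons*, arXiv:2612.16663.

[GR1] T. Girardot, N. Rougerie, *Semiclassical limit for almost fermionic anyons*, Comm. Math. Phys. 387 (2021).

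[GR2] T. Girardot, N. Rougerie, *A Lieb–Thirring inequality for extended anyons*, Lett. Math. Phys. 113 (2023).

[Ja] J. K. Jain, *Composite-fermion approach for the fractional quantum Hall effect*, Phys. Rev. Lett. 63 (1989).

[LF] A. López, E. Fradkin, *Fractional quantum Hall effect and Chern–Simons gauge theories*, Phys. Rev. B 44 (1991).

[LL] S. Larson, D. Lundholm, *Exclusion bounds for extended anyons*, Arch. Ration. Mech. Anal. 227 (2018).

[LLR] A. Levitt, D. Lundholm, N. Rougerie, *Magnetic Thomas–Fermi theory for 2D abelian anyons*, arXiv:2504.13481.

[LP] J. L. Lebowitz, O. Penrose, *Rigorous treatment of the van der Waals–Maxwell theory of the liquid-vapor transition*, J. Math. Phys. 7 (1966).

[LR] D. Lundholm, N. Rougerie, *The average field approximation for almost bosonic extended anyons*, J. Stat. Phys. 161 (2015).

[LSY] E. H. Lieb, J. P. Solovej, J. Yngvason, *Ground states of large quantum dots in magnetic fields*, Phys. Rev. B 51 (1995).

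[Pe] D. Périce, *Multiple Landau level filling for a large magnetic field limit of 2D fermions*, arXiv preprint (December 2022).

[Tr] C. A. Trugenberger, *Ground state and collective excitations of extended anyons*, Phys. Lett. B 288 (1992).
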